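\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathcal W}
\newcommand{\J}{\mathcal J}
\newcommand{\NN}{\mathcal N}
\newcommand{\G}{\mathbf G}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}

\title{Scattering of $L^2$ solutions to mass-critical nonlinear Schr\"odinger equations with repulsive potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove global space-time bounds and scattering for the mass-critical nonlinear Schr\"odinger equation with a repulsive Schwartz potential, for $L^2$ data without symmetry. The defocusing case is settled in every dimension $d\ge1$. The focusing case is settled for $d\ge2$, up to the mass of the ground state.
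\end{abstract}

\section{Introduction}

This paper concerns the mass-critical equation
\begin{equation}\label{nls}
\left\{\begin{array}{l}
i\partial_tu+\Delta_Vu=\mu|u|^{\frac4d}u,\\
u(0)=u_0\in L^2(\R^d),
\end{array}\right.
\end{equation}
where $u:\R\times\R^d\to\mathbb C$, $\Delta_V=\Delta-V$, and $V$ is real-valued. The sign $\mu=1$ is defocusing and $\mu=-1$ is focusing. For $d=2$ this is the cubic Gross--Pitaevskii equation, which models a planar condensate meeting an obstacle, or a light beam in a Kerr medium with a defect.

We begin with the history for $V=0$. Let $Q$ be the ground state of $\Delta Q-Q+Q^{1+4/d}=0$. Tao, Visan, Zhang \cite{TVZ} reduced scattering in $L^2$ to the exclusion of solutions that are compact modulo symmetries. Radial data in the plane were treated by Killip, Tao, Visan \cite{KTV}. Dodson \cite{D1,D2,D3,D4} proved scattering in all dimensions, for all data in the defocusing case and for $\|u_0\|_2<\|Q\|_2$ in the focusing case.

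We turn to $V\neq0$. For repulsive potentials and powers strictly between the mass-critical and the energy-critical one, scattering in $H^1$ was proved in various settings by Hong \cite{H}, Lafontaine \cite{L}, Banica, Visciglia \cite{BV}, Forcella, Visciglia \cite{FV} and Dinh \cite{Di}. Cheng, Li, Zhao \cite{CLZ} reached the energy-critical endpoint, for radial $\dot H^1$ data in dimensions $d\ge7$. At the mass-critical endpoint, the closest result is the recent paper \cite{IS}. It treats the potential $a|x|^{-2}$, which preserves the scaling symmetry, in dimensions $d\ge3$. To our knowledge, large data scattering in $L^2$ has remained open for regular potentials in every dimension.

We work with the following class.

\noindent{\bf Repulsive Potential Hypothesis}\\
{\it (i)} $V$ is a real-valued Schwartz function;\\
{\it (ii)} $x\cdot\nabla V(x)\le0$ for all $x$.

Such a potential is nonnegative. It need not be small or radial; $Ce^{-x\cdot Ax}$ is an example for any $C>0$ and any positive definite $A$. Set
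\[
m_*=\begin{cases}\infty,&\mu=1,\ d\ge1,\\ \|Q\|_2^2,&\mu=-1,\ d\ge2,\\ \frac12\|Q\|_2^2,&\mu=-1,\ d=1.\end{cases}
\]

\begin{theorem}\label{main}
Let $d\ge1$, let $V$ satisfy the Repulsive Potential Hypothesis, and let $m<m_*$. If $\|u_0\|_2^2\le m$, then \eqref{nls} has a unique global solution, and
\begin{equation}\label{bound}
\int_\R\int_{\R^d}|u|^{2+\frac4d}\,dx\,dt\le C(m,V).
\end{equation}
Moreover, there exist $u_\pm\in L^2$ such that
\[
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta_V}u_\pm\|_2=0 .
\]
\end{theorem}

\begin{remark}
Global existence alone follows from Dodson's theorem, since $Vu$ is a perturbation on short time intervals. The content of Theorem \ref{main} is the bound on the whole time axis.
\end{remark}

\begin{remark}
For $\mu=-1$, \eqref{bound} fails at $m=\|Q\|_2^2$, so the threshold is sharp when $d\ge2$. Indeed, $\lambda^{-d/2}e^{it/\lambda^2}Q(x/\lambda)$ solves \eqref{nls} on $[0,T\lambda^2]$ up to an error that vanishes as $\lambda\to0$. Apply Lemma \ref{stab} and let $T\to\infty$.
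\end{remark}

\begin{remark}
We do not reach $\|Q\|_2^2$ in the focusing case on the line. There the equation seen at large scales has a Dirichlet condition at the origin. We solve it by odd reflection, which doubles the mass. This is the only source of the factor $\frac12$.
\end{remark}

The proof starts from the key idea of \cite{CLZ}. When the potential breaks the scaling but the data space is scale invariant, profiles can degenerate in both directions of scaling. One shows that the rescaled operator converges along such profiles, and borrows their nonlinear evolution from the theory without potential. The minimal counterexample is then compact without any modulation, and a virial identity can be applied to it. See \cite{KVZ} for the same principle outside an obstacle.

Two difficulties appear in $L^2$. First, profiles also carry translations and Galilean boosts, and in low dimensions the potential does not scale away. In the plane a wide profile becomes free only because the spectral density of $-\Delta_V$ vanishes at zero. On the line it does not become free. It is either reflected, or split in two like the fast solitons of \cite{HMZ}. Proposition \ref{conv} describes all these limits through the wave operator.

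Second, the critical element is only in $L^2$, so its virial is not defined. Following Dodson, we truncate it at frequency $N$ and control the high frequencies for a time comparable to $N$. For $d\le2$ we also follow him in using a bilinear virial identity of the type studied by Planchon, Vega \cite{PV}. We organize this step as one weighted $L^2$ estimate, Lemma \ref{lin}. It covers the potential and the nonlinearity together, in all dimensions, and needs no $U^p$, $V^p$ spaces.

Section 2 contains the local theory and the form of the wave operator on the line. Section 3 proves the convergence results and gives the profile decomposition. Theorem \ref{main} is proved in Section 4 by the method of Kenig, Merle \cite{KM}.

\vspace*{4pt}\noindent{\bf Notation and Preliminaries.}
We write $p=2+\frac4d$ and $F(u)=\mu|u|^{4/d}u$. Let $S(I)=L^p(I\times\R^d)$ and $S'(I)=L^{p'}(I\times\R^d)$; we omit $I$ when $I=\R$. Fix an even smooth function $0\le\zeta\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For dyadic $N\ge1$, $P_{\le N}$ is the multiplier with symbol $\prod_j\zeta(\xi_j/N)$ and convolution kernel $\rho_N$. We put $P_{>N}=1-P_{\le N}$, $u_{\le N}=P_{\le N}u$ and $u_{>N}=P_{>N}u$.

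We assume $V\not\equiv0$. If $\Delta_V\psi=0$, then $|\psi|^2$ is subharmonic. Hence $\psi=0$ if it is bounded and $d\le2$, or if it decays at infinity. So zero is neither an eigenvalue nor a resonance, the spectrum of $-\Delta_V$ is purely absolutely continuous, and the wave operator
\[
W=\operatorname*{s-lim}_{t\to-\infty}e^{-it\Delta_V}e^{it\Delta}
\]
is unitary. It satisfies $e^{it\Delta_V}W=We^{it\Delta}$.

\begin{proposition}[Linear theory]\label{lintheory}
{\rm(a)} $W$ and $W^*$ are bounded on $L^q(\R^d)$ for $1<q<\infty$.

{\rm(b)} If $d\ge2$, then $\mathcal K(t)=\jx^{-d}e^{-it\Delta_V}\jx^{-d}$ satisfies $\int_\R\|\mathcal K(t)\|_{2\to2}\,dt<\infty$.
\end{proposition}

Part (a) is due to Weder \cite{We} for $d=1$, to Yajima and Jensen \cite{Y3,JY} for $d=2$, and to Yajima \cite{Y1,Y2} for $d\ge3$. For $d\ge3$, (b) follows from (a) with large $q$. For $d=2$ it follows from the theorem of Erdo\u gan, Green \cite{EG}, which gives the decay $|t|^{-1}\log^{-2}|t|$ from $L^1$ to $L^\infty$ with weights $\log^2(2+|x|)$.

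\begin{proposition}[Dodson \cite{D1,D2,D3,D4}]\label{dodson}
Let $m<\infty$ if $\mu=1$, and $m<\|Q\|_2^2$ if $\mu=-1$. Every solution of $i\partial_tU+\Delta U=F(U)$ with $\|U(0)\|_2^2\le m$ is global, and $\|U\|_S\le C(m)\|U(0)\|_2$.
\end{proposition}

\section{Local theory, stability and the wave operator on the line}

Proposition \ref{lintheory}(a) transfers the Strichartz estimates to $\Delta_V$. If $i\partial_tu+\Delta_Vu=f$ on $I\ni0$, then
\begin{equation}\label{str}
\|u\|_{L^\infty_tL^2_x}+\|u\|_{S(I)}\lesssim\|u(0)\|_2+\|f\|_{S'(I)} .
\end{equation}
The next two lemmas are standard; see \cite{TVZ,KV}. Their proofs use only \eqref{str} and $|F(a)-F(b)|\lesssim(|a|+|b|)^{4/d}|a-b|$.

\begin{lemma}[Local theory]\label{local}
For $u_0\in L^2$, \eqref{nls} has a unique maximal solution in $C(I;L^2)$ that belongs to $S(J)$ for all compact $J\subset I$. It conserves mass, and depends continuously on $u_0$ in $C(J;L^2)\cap S(J)$. For small data, $\|u\|_S\lesssim\|u_0\|_2$. If $\|u\|_{S(I\cap\R_\pm)}<\infty$, then $\R_\pm\subset I$ and $u$ scatters as $t\to\pm\infty$.
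\end{lemma}

\begin{lemma}[Stability]\label{stab}
Let $i\partial_t\tilde u+\Delta_V\tilde u=F(\tilde u)+e$ on $I\ni0$, with $\|\tilde u\|_{S(I)}\le A$. If
\[
\|e^{it\Delta_V}(u_0-\tilde u(0))\|_{S(I)}+\|e\|_{S'(I)}\le\eps\le\eps_0(A),
\]
then the solution with data $u_0$ exists on $I$, and $\|u-\tilde u\|_{S(I)}\le C(A)\eps$.
\end{lemma}

On the line we need $W$ modulo compact operators; compare \cite{KR}. Let $\J f(x)=f(-x)$.

\begin{lemma}\label{line}
Let $d=1$. There are continuous functions $T,R$ on $\R$, with $T(0)=0$, $R(0)=-1$, $T(\pm\infty)=1$ and $R(\pm\infty)=0$, such that $W$ differs by a compact operator from
\begin{equation}\label{model}
\sum_\pm 1_{\pm x>0}\big(a_\pm(D)+\J b_\pm(D)\big),\qquad
a_\pm=1_{\pm k<0}+T1_{\pm k>0},\quad b_\pm=R1_{\pm k<0}.
\end{equation}
\end{lemma}

\begin{proof}
We use the Jost solutions $f_\pm$ of \cite{DT}. They satisfy
\[
f_\pm(x,k)=e^{\pm ikx}\big(1+O(\langle k\rangle^{-1}\jx^{-2})\big)\quad\text{for }\pm x\ge0,
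\]
and $\mathsf T(k)f_\pm(x,k)=f_\mp(x,-k)+\mathsf R_\mp(k)f_\mp(x,k)$. The coefficients are continuous, and $\mathsf T\to1$, $\mathsf R_\pm\to0$ at infinity. As zero is not a resonance, $\math�sf T(0)=0$ and $\mathsf R_\pm(0)=-1$.

We have $Wf(x)=(2\pi)^{-1/2}\int e(x,k)\hat f(k)\,dk$, where $e(x,k)=\mathsf T(|k|)f_\pm(x,|k|)$ for $\pm k>0$. Put $T(k)=\mathsf T(|k|)$ and $R(k)=\mathsf R_\mp(|k|)$ for $\pm k\ge0$. Then
\[
e(x,k)=1_{kx<0}\big(e^{ikx}+R(k)e^{-ikx}\big)+1_{kx>0}T(k)e^{ikx}+O(\langle k\rangle^{-1}\jx^{-2}).
\]
The main term gives \eqref{model}, and the remainder is a Hilbert--Schmidt kernel.
\end{proof}

Let $W_D$ denote \eqref{model} with $T\equiv0$ and $R\equiv-1$. It acts as a sine transform on each half-line. So it is unitary, and $W_De^{it\Delta}=e^{it\Delta_D}W_D$, where $\Delta_D$ is the Dirichlet Laplacian on $\R\setminus\{0\}$.

\section{Convergence results and the profile decomposition}

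For parameters $(\lambda,x_0,\xi)$ let
\[
gf(x)=\lambda^{-\frac d2}e^{ix\cdot\xi}f\Big(\frac{x-x_0}\lambda\Big),\qquad
g(s)=e^{i\lambda^2s\Delta}ge^{-is\Delta},\qquad (GU)(\lambda^2s)=g(s)U(s).
\]
Up to a phase, $g(s)$ has parameters $(\lambda,x_0+2\lambda^2s\xi,\xi)$. The map $G$ is an isometry of $S$, the map $\lambda^{-2}G$ is an isometry of $S'$, and $F(GU)=\lambda^{-2}GF(U)$.

A \emph{frame} is a sequence $(g_n)$ with parameters $(\lambda_n,x_n,\xi_n)$. Two frames are \emph{orthogonal} if
\[
|\log(\lambda_n/\lambda_n')|+\lambda_n|\xi_n-\xi_n'|+|x_n-x_n'|/\lambda_n\to\infty .
\]
In that case $g_n^{-1}g_n'\rightharpoonup0$, and for $U,U'\in S$ and $0<\theta<1$,
\begin{equation}\label{orth}
\big\||G_nU|^\theta|G_n'U'|^{1-\theta}\big\|_S\to0 .
\end{equation}
To see this, take $U,U'\in C_c$. If the ratio of scales degenerates, use H\"older's inequality. Otherwise the rescaled supports meet in a set whose measure tends to zero. If two frames are not orthogonal, $g_n^{-1}g_n'$ converges strongly along a subsequence.

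A frame is \emph{escaping} if it is orthogonal to the identity. It is \emph{normalized} if the following hold: $\lambda_n\equiv1$, $\lambda_n\to0$ or $\lambda_n\to\infty$; $\xi_n\equiv0$ or $\lambda_n|\xi_n|\to\infty$; and $x_n\equiv0$ or $|x_n|/\lambda_n\to\infty$. Along a subsequence, any frame is a normalized one composed with a strongly convergent one. A normalized frame is either escaping or the identity.

If $d=1$, a normalized frame with $(x_n,\xi_n)\not\equiv(0,0)$ is orthogonal to its mirror image $(\J g_n\J)$. We call such a frame \emph{doubled}, and let it act on pairs:
\[
\Gamma_n(s)\psi=g_n(s)\psi_1+\J g_n(s)\psi_2,\qquad \G_nU=G_nU_1+\J G_nU_2 .
\]
On pairs, $F$ acts componentwise. For all other frames, $\Gamma_n(s)=g_n(s)$ and $\G_n=G_n$. In both cases
\begin{equation}\label{inter}
e^{i\lambda_n^2(s-s')\Delta_V}W\Gamma_n(s')=W\Gamma_n(s)e^{i(s-s')\Delta}.
\end{equation}

The next proposition is the $L^2$ counterpart of the convergence results in \cite[Section 3]{CLZ}.

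\begin{proposition}[Limits of the wave operator]\label{conv}
Let $(g_n)$ be a normalized escaping frame. Along a subsequence, there are $s_*\in[-\infty,\infty]$ and unitary operators $\W(s)$, $s\ne s_*$, such that for all $\psi\in L^2$,
\begin{equation}\label{Wlim}
\|W\Gamma_n(s)\psi-\Gamma_n(s)\W(s)\psi\|_2\to0 .
\end{equation}
They are uniformly bounded on $L^q$, $1<q<\infty$, and one of the following holds.

{\rm(a)} $\W(s)$ is a Fourier multiplier, matrix-valued for a doubled frame, which is independent of $s$ on each side of $s_*$. It is the identity if $d\ge2$.

{\rm(b)} $d=1$ and $\W(s)=W_D$ for all $s$.
\end{proposition}

\begin{proof}
The $L^q$ bounds follow from \eqref{Wlim} and Proposition \ref{lintheory}(a), by rescaling and taking weak limits. Note also that $(g_n(s))$ is escaping for each $s$.

\vspace*{4pt}\noindent{\bf Dimensions $d\ge2$.} It suffices to show that $(W-1)f_n\to0$, where $f_n=g_n\psi$, $\hat\psi\in C_c^\infty$, and $(g_n)$ is any escaping frame. Put $h_n(t)=1_{t<0}\jx^dVe^{it\Delta}f_n$. Duhamel's formula gives $(W-1)f_n=-i\int e^{-it\Delta_V}\jx^{-d}h_n(t)\,dt$, and therefore
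\begin{equation}\label{cook}
\|(W-1)f_n\|_2^2=\iint\langle\mathcal K(\tau)h_n(t+\tau),h_n(t)\rangle\,dt\,d\tau\lesssim\|h_n\|_{L^2_{t,x}}^2 .
\end{equation}
Suppose that $\hat f$ is supported in $\{|\xi|\le L,\ \xi/|\xi|\in\Omega\}$ with $\Omega\subset\mathbb S^{d-1}$. Plancherel's theorem in $t$ and Cauchy--Schwarz on the sphere give
\begin{equation}\label{trace}
\int_\R|e^{it\Delta}f(x)|^2dt=c\int_0^\infty\Big|\int_{\mathbb S^{d-1}}\hat f(k\theta)e^{ik\theta\cdot x}d\theta\Big|^2k^{2d-3}dk\lesssim|\Omega|L^{d-2}\|f\|_2^2 .
\end{equation}
After passing to a subsequence, we are in one of four cases.

{\bf Case 1.} $\lambda_n\to0$ or $|\xi_n|\to\infty$. By local smoothing \cite{KPV}, the frequencies $|\xi|>L$ contribute $O(L^{-1/2})$ to $\|h_n\|_{L^2}$. For fixed $L$ the remaining frequencies have vanishing mass, and \eqref{trace} applies to them. So $h_n\to0$.

{\bf Case 2.} $\lambda_n\to\infty$ and $\xi_n\to\xi\ne0$. Then \eqref{trace} holds with $L$ bounded and $|\Omega|\to0$. So $h_n\to0$.

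{\bf Case 3.} $\lambda_n\to\lambda\in(0,\infty)$, $\xi_n\to\xi$ and $|x_n|\to\infty$. Then $e^{it\Delta}f_n\to0$ pointwise, and $|e^{it\Delta}f_n|\lesssim\langle t\rangle^{-d/2}$. By dominated convergence, $h_n\to0$.

{\bf Case 4.} $\lambda_n\to\infty$ and $\xi_n\to0$. Now $\hat f_n$ is supported in $|\xi|\le L_n$ with $L_n\to0$. By \eqref{trace}, applied to $f_n$ and $\Delta f_n$, the sequence $h_n$ is bounded in $L^2_{t,x}$ and
\[
\|h_n(\cdot+\tau)-h_n\|_{L^2_{t,x}}\lesssim|\tau|L_n^2+|\tau|^{\frac12}\lambda_n^{-\frac d2}\to0 .
\]
So we may replace $h_n(t+\tau)$ by $h_n(t)$ in \eqref{cook}, with error $o(1)$. The function $E\mapsto\int e^{-i\tau E}\mathcal K(\tau)\,d\tau$ is continuous, and it vanishes for $E<0$ because $-\Delta_V\ge0$. Hence $\int\mathcal K(\tau)\,d\tau=0$, and \eqref{cook} tends to zero.

\vspace*{4pt}\noindent{\bf Dimension $d=1$.} Since $\Gamma_n(s)\psi\rightharpoonup0$, we may replace $W$ by \eqref{model}. If $x_n\equiv\xi_n\equiv0$, then $g_n(s)$ is a dilation, which commutes with $\J$ and $1_{\pm x>0}$. The limits of $T$ and $R$ give $\W=1$ if $\lambda_n\to0$, and $\W=W_D$ if $\lambda_n\to\infty$.

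Suppose that the frame is doubled. For a multiplier $a$,
\[
a(D)g_n(s)=g_n(s)a(\xi_n+D/\lambda_n),\qquad a(D)\J=\J a(-D).
\]
The symbols in \eqref{model} are bounded and continuous away from $0$, and have one-sided limits at $0$ and $\pm\infty$. So along a subsequence, all the rescaled multipliers converge strongly to multipliers. Next,
\[
1_{\pm x>0}\,g_n(s)=g_n(s)1_{\pm(x+y_n(s))>0},\qquad y_n(s)=x_n/\lambda_n+2s\lambda_n\xi_n .
\]
Along a subsequence there is $s_*$ such that $y_n(s)\to+\infty$ or $-\infty$ for $s\neq s_*$, with a fixed sign on each side of $s_*$. Thus each cutoff converges strongly to $0$ or $1$. This proves \eqref{Wlim} with a $2\times2$ multiplier $\W(s)$ as in (a). Since $W$ is isometric and $\Gamma_n(s)$ is asymptotically isometric, $\W(s)$ is an isometry. Its symbol is then a unitary matrix almost everywhere, so $\W(s)$ is unitary.
\end{proof}

\begin{proposition}[Escaping nonlinear profiles]\label{embed}
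Take a frame and a subsequence as in Proposition \ref{conv}, and let $\|\phi\|_2^2\le m<m_*$. There is $U$ with $\|U\|_S\le C(m)\|\phi\|_2$ such that the solutions $U_n$ of \eqref{nls} with data $W\Gamma_n(0)\phi$ are global for large $n$, and $\|U_n-\G_nU\|_S\to0$.
\end{proposition}

\begin{proof}
We define $U$ by
\[
U(s)=\W(s)Z(s),\qquad i\partial_sZ+\Delta Z=\W(s)^*F(U),\qquad Z(0)=\phi,\quad Z\in C(\R;L^2).
\]
In case (a), $\W(s)$ commutes with $\Delta$. So on each side of $s_*$, the components of $U$ solve the equation without potential, and the total mass is preserved across $s_*$. In case (b), $U$ solves the Dirichlet problem on each half-line. The two odd extensions solve the equation on $\R$ and have mass at most $2m$. In both cases, Proposition \ref{dodson} and the definition of $m_*$ provide $U$ and the stated bound.

We claim the following linear statement. Let $\phi\in L^2$ and $f\in S'$, and let
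\begin{gather*}
i\partial_t\tilde u_n+\Delta_V\tilde u_n=\lambda_n^{-2}\G_nf,\qquad \tilde u_n(0)=W\Gamma_n(0)\phi,\\
i\partial_sZ+\Delta Z=\W^*f,\qquad Z(0)=\phi.
\end{gather*}
Then $\|\tilde u_n-\G_n\W Z\|_S\to0$.

By the Strichartz estimates, we may take $\phi$ and $f$ in $C_c^\infty$. First let $f=0$. By \eqref{inter}, the difference at time $\lambda_n^2s$ is
\[
E_n(s)=\big(W\Gamma_n(s)-\Gamma_n(s)\W(s)\big)e^{is\Delta}\phi .
\]
Put $e_{n,q}(s)=\lambda_n^{d(1/2-1/q)}\|E_n(s)\|_q$. Then $e_{n,q}(s)\lesssim\langle s\rangle^{-d(1/2-1/q)}$ for $2\le q<\infty$, and $e_{n,2}(s)\to0$ for $s\ne s_*$. By interpolation $e_{n,p}(s)\to0$, and $e_{n,p}(s)^p\lesssim\langle s\rangle^{-2}$. The $p$-th power of the $S$ norm is $\int e_{n,p}^p\,ds$, which tends to zero. This proves the claim for $f=0$ and all $\phi\in L^2$.

For general $f$, the Duhamel term is the integral in $s'$ of linear solutions with data $\Gamma_n(s')f(s')$ at time $\lambda_n^2s'$. By \eqref{Wlim}, these data equal $W\Gamma_n(s')\W(s')^*f(s')+o(1)$ in $L^2$. Now apply \eqref{inter}, the case $f=0$, Minkowski's inequality and dominated convergence in $s'$. The claim follows.

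Take $f=F(U)$. Then $\tilde u_n=\G_nU+o(1)$ in $S$. Hence $F(\tilde u_n)=\lambda_n^{-2}\G_nF(U)+o(1)$ in $S'$, where we use \eqref{orth} if the frame is doubled. Lemma \ref{stab} finishes the proof.
\end{proof}

\begin{proposition}[Linear profile decomposition]\label{prof}
Let $(f_n)$ be bounded in $L^2$. Along a subsequence there are at most countably many $\phi^j\in L^2$, frames $(g_n^j)$ and times $s_n^j$ such that
\[
f_n=\sum_{j=1}^JWg_n^je^{is_n^j\Delta}\phi^j+w_n^J,\qquad
\lim_J\limsup_n\|e^{it\Delta_V}w_n^J\|_S=0,
\]
and
\begin{equation}\label{weak}
e^{-is_n^j\Delta}(g_n^j)^{-1}W^*f_n\rightharpoonup\phi^j,\qquad\sum_j\|\phi^j\|_2^2\le\limsup_n\|f_n\|_2^2 .
\end{equation}
For each $j$, either $s_n^j\equiv0$ or $s_n^j\to\pm\infty$. The frames with $s_n^j\equiv0$ are normalized and pairwise orthogonal.
\end{proposition}

\begin{proof}
For $V=0$ and $W=1$ this is the theorem of \cite{MV,CK,BeV}; see also \cite{KV}. Apply it to $W^*f_n$, and use $\|e^{it\Delta_V}Ww\|_S=\|We^{it\Delta}w\|_S\lesssim\|e^{it\Delta}w\|_S$.
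\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{Construction of a critical element}

Let $\Lambda(m)$ be the supremum of $\|u\|_{S(I)}$ over all solutions of mass at most $m$ and all compact intervals of existence. Put $m_c=\sup\{m:\Lambda(m)<\infty\}$. By Lemma \ref{local}, $m_c>0$, and Theorem \ref{main} is equivalent to $m_c\ge m_*$.

\begin{proposition}\label{crit}
If $m_c<m_*$, there is a global solution $u$ of mass $m_c$ such that $\{u(t):t\in\R\}$ is precompact in $L^2$.
\end{proposition}

\begin{proof}
Let $u_n$ be solutions on intervals $I_n\ni0$ with
\begin{equation}\label{ps}
\limsup_n\|u_n\|_2^2\le m_c,\qquad\|u_n\|_{S(I_n\cap\R_+)}\to\infty,\qquad\|u_n\|_{S(I_n\cap\R_-)}\to\infty .
\end{equation}
We claim that a subsequence of $u_n(0)$ converges in $L^2$ to a function of mass $m_c$. Apply Proposition \ref{prof} to $u_n(0)$, and discard the zero profiles.

Suppose that $s_n^j\to\pm\infty$ for some $j$, and let $b_n=Wg_n^je^{is_n^j\Delta}\phi^j$. Then $\|e^{it\Delta_V}b_n\|_{S(\R_\pm)}\to0$. By \eqref{weak}, $\limsup_n\|u_n(0)-b_n\|_2^2<m_c$. So the solutions with data $u_n(0)-b_n$ are bounded in $S$. By Lemma \ref{stab}, $u_n$ is bounded in $S(\R_\pm)$, contrary to \eqref{ps}. Thus all $s_n^j$ vanish.

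At most one frame is the identity. Call its profile $\phi^0$, and set $\phi^0=0$ if there is none. If $\|\phi^0\|_2^2=m_c$, the claim follows from \eqref{weak}. Assume instead that $\|\phi^0\|_2^2<m_c$. Then the solution $U^0$ with data $W\phi^0$ lies in $S$.

Fix $J$. When $d=1$, a doubled frame may have a mirror image that is not orthogonal to one other frame in the list. In that case we merge the two profiles into a pair. An unmatched doubled frame is given the second component zero. After a diagonal extraction,
\[
u_n(0)=W\phi^0+\sum_jW\Gamma_n^j(0)\psi^j+w_n^J+o_{L^2}(1),\qquad\sum_j\|\psi^j\|_2^2\le m_c .
\]
The sum is finite, and its frames are escaping. Frames with different $j$, and their mirror images when $d=1$, are orthogonal. Let $U_n^j=\G_n^jU^j+o_S(1)$ be given by Proposition \ref{embed}, and put
\[
u_n^J=U^0+\sum_jU_n^j+e^{it\Delta_V}w_n^J .
\]
By \eqref{orth},
\[
\lim_n\Big\|U^0+\sum_jU_n^j\Big\|_S^p=\|U^0\|_S^p+\sum_j\|U^j\|_S^p\le C,
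\]
with $C$ independent of $J$. We have $|F(\sum a_j)-\sum F(a_j)|\lesssim_J\sum_{j\ne k}|a_j||a_k|^{4/d}$, so \eqref{orth} also gives
\[
\limsup_n\|(i\partial_t+\Delta_V)u_n^J-F(u_n^J)\|_{S'}\lesssim\limsup_n\|e^{it\Delta_V}w_n^J\|_S ,
\]
again uniformly in $J$. Take $J$ large. Lemma \ref{stab} shows that $u_n$ is bounded in $S$, a contradiction. This proves the claim.

By the definition of $m_c$ and time translation, a sequence satisfying \eqref{ps} exists. Let $u$ be the maximal solution with data $\lim u_n(0)$. By Lemma \ref{stab}, its $S$ norm is infinite in both time directions. The claim therefore applies to $u(t_n+\cdot)$ for any times $t_n$, so the orbit of $u$ is precompact. The local existence time is uniform on compact sets, so $u$ is global.
\end{proof}

\subsection{A long-time estimate for the critical element}

From now on $u$ is the solution of Proposition \ref{crit}, and constants may depend on $u$. The closure of its orbit is compact and invariant. By continuous dependence, $\{u(t+\cdot):t\in\R\}$ is precompact in $S([0,1])$. We also have
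\begin{equation}\label{freq}
\sup_t\big(\|u_{>N}(t)\|_2+N^{-1}\|\nabla u_{\le N}(t)\|_2\big)\to0\qquad(N\to\infty).
\end{equation}

Write $f_y(t,x)=f(t,x-y)$, and define
\begin{gather*}
\NN=Vu+F(u),\qquad\omega=|u|^{\frac2d}+\jx^{-2},\\
\|f\|_{X(I)}=\|f\|_{S(I)}+\sup_{y\in\R^d}\|\omega_yf\|_{L^2(I\times\R^d)} .
\end{gather*}
This norm depends only on $|f|$ and is invariant under spatial translations. So convolution with a finite measure is bounded on $X(I)$. If $I$ is a union of $n$ intervals $I_i$, then $\|f\|_{X(I)}\le2\sqrt n\max_i\|f\|_{X(I_i)}$. By H\"older's inequality,
\[
\|u\|_{X(I)}\lesssim\|u\|_{S(I)}+\|u\|_{S(I)}^{p/2}+|I|^{\frac12}.
\]
Hence $\|u\|_{X(I)}\lesssim(1+|I|)^{1/2}$, and $\|u\|_{X(I)}\to0$ uniformly as $|I|\to0$.

For a parameter $0<\delta\le1$ and dyadic $N\ge1$, set
\[
\beta(N)=\sup_{|I|\le\delta N}\|u_{>N}\|_{X(I)},\qquad
\gamma(N)=N^{-\frac12}+\sum_{1\le L\le N}\Big(\frac LN\Big)^{\frac12}\beta(L).
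\]
Both are finite. The constants in the next two lemmas do not depend on $\delta$.

\begin{lemma}\label{nonlin}
Let $N\ge4$ and $|I|\le\delta N$. Then
\begin{equation}\label{grad}
\|\nabla u_{\le N}\|_{X(I)}\lesssim N\gamma(N).
\end{equation}
There are functions $h^y$ such that, for every $L$,
\begin{equation}\label{rep}
P_{>L}\NN=\int\rho_L(y)(\omega+\omega_y)h^y\,dy,\qquad\|h^y\|_{L^2(I\times\R^d)}\lesssim(1+N|y|)\gamma(N).
\end{equation}
In particular, for $N/4\le L\le N$,
\begin{equation}\label{dual}
\int_I\int|P_{>L}\NN|\,|f|\,dx\,dt\lesssim\gamma(N)\|f\|_{X(I)} .
\end{equation}
\end{lemma}

\begin{proof}
Write $u_{\le N}=u_{\le1}+\sum_{2\le L\le N}(u_{>L/2}-u_{>L})$. On the $L$-th term, $\nabla$ acts by convolution with a kernel of mass $O(L)$. Subdividing $I$ gives $\|u_{>L}\|_{X(I)}\lesssim(N/L)^{1/2}\beta(L)$, and $\|u_{\le1}\|_{X(I)}\lesssim N^{1/2}$. This proves \eqref{grad}. Consequently,
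\[
\|u-u_y\|_{X(I)}\le2\beta(N)+|y|\,\|\nabla u_{\le N}\|_{X(I)}\lesssim(1+N|y|)\gamma(N).
\]
Put $h^y=(\NN-\NN_y)/(\omega+\omega_y)$. The identity in \eqref{rep} holds because $\int\rho_L=1$. Since $V\lesssim\omega^2$ and $|V-V_y|\lesssim|y|(\omega+\omega_y)$,
\[
|h^y|\lesssim(\omega+\omega_y)|u-u_y|+|y||u| .
\]
This gives the bound in \eqref{rep}. Then \eqref{dual} follows by Cauchy--Schwarz.
\end{proof}

The next lemma says that $\omega$ is a small perturbation for high-frequency waves, over a time of order $N$.

\begin{lemma}\label{lin}
For each dyadic $\eps\le\frac18$ there are $\kappa\in(0,1)$ and $N_0\ge4/\eps$, independent of $\delta$, with the following property. Let $N\ge N_0$, $\gamma(\eps N)\le\kappa$, and $I=[t_0,t_1]$ with $|I|\le\delta N$. Let $y'\in\R^d$ and
\[
(i\partial_t+\Delta)z=P_{>N}(\omega_{y'}h),\qquad z(t_0)=P_{>N}z_0 .
\]
Then, with a constant independent of $\eps$,
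\[
\|z\|_{X(I)}\lesssim\|z_0\|_2+\eps^{\frac12}\|h\|_{L^2(I\times\R^d)} .
\]
\end{lemma}

\begin{proof}
Let $M=\eps N$. All space-time norms are taken on $I\times\R^d$.

\vspace*{4pt}\noindent{\bf Step 1. Splitting the weight.} We arrange that $\omega\lesssim\omega^\flat+\omega^\sharp$ with $\omega^\sharp$ small. If $d\le2$, take
\[
v=u_{\le M},\qquad\omega^\flat=|v|^{\frac2d}+\jx^{-2},\qquad\omega^\sharp=|u_{>M}|^{\frac2d}.
\]
Then $\|\omega^\sharp\|_{L^{d+2}_{t,x}}\lesssim(\eps^{-1/2}\kappa)^{2/d}\le\eps$ for small $\kappa$. If $d\ge3$, take
\[
v=0,\qquad\omega^\flat=\min(\omega,M^{\frac12}\jx^{-2}),\qquad\omega^\sharp=\omega-\omega^\flat .
\]
Since $\{\omega(t)\}$ is precompact in $L^d$, we have $\|\omega^\flat\|_{L^\infty_tL^d_x}\lesssim1$, and $\|\omega^\sharp\|_{L^\infty_tL^d_x}\le\eps$ for large $N_0$.

\vspace*{4pt}\noindent{\bf Step 2. A slowly moving multiplier.} Let $k_1(r)=\sin(r/8)/r$, $k_2(r)=k_1(r+4\pi)$ and $K=k_1^2+k_2^2$. Then $K(r)\sim\langle r\rangle^{-2}$ and $\operatorname{supp}\hat K\subset[-\frac14,\frac14]$. Let $\Theta(r)=\int_{-\infty}^rK$. Fix a coordinate $j$ and define
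\[
\Phi(t,x_j)=\Theta(x_j)+\int\Theta\big(M(x_j-y_j)\big)|v(t,y)|^2dy,\qquad w=\partial_j\Phi .
\]
Thus $0\le\Phi\lesssim1$, and $\Phi$ has frequencies $|\xi_j|\le M/4$. We claim that
\begin{equation}\label{dom}
(\omega^\flat)^2\lesssim Mw .
\end{equation}
Indeed, $\jx^{-4}\lesssim K(x_j)\le w$, which settles the case $d\ge3$. From $v=\rho_{2M}*v$ we get $|v|^2\lesssim|\rho_{2M}|*|v|^2\lesssim M^{d-1}w$. This settles $d=2$. For $d=1$ we use in addition $\|v\|_\infty^2\lesssim M$.

The local conservation of mass gives
\begin{equation}\label{Phit}
\partial_t\Phi=-2\int MK\big(M(x_j-y_j)\big)\im(\bar v\partial_jv)(y)\,dy+2\mathcal E,
\end{equation}
where $\mathcal E=0$ if $d\ge3$, and otherwise
\[
\mathcal E(t,x_j)=\im\int\Theta\big(M(x_j-y_j)\big)\,\overline{u_{\le M}}\,P_{\le M}\NN\,dy .
\]
Since $\bar u\NN$ is real,
\[
\im\big(\overline{u_{\le M}}\,P_{\le M}\NN\big)=\im\big(-\overline{u_{>M}}\,\NN-\bar u\,P_{>M}\NN+\overline{u_{>M}}\,P_{>M}\NN\big).
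\]
The weight in $\mathcal E$ has frequencies at most $M/4$. So under the integral we may replace $\NN$ by $P_{>M/4}\NN$ in the first term, and $u$ by $u_{>M/4}$ in the second. Every term now has two high-frequency factors. Split $I$ into $\eps^{-1}$ intervals of length at most $\delta M$, and use \eqref{dual} at frequency $M$ on each. For small $\kappa$ we obtain
\begin{equation}\label{exch}
\int_I\sup_{x_j}|\mathcal E|\,dt\lesssim\eps^{-1}\gamma(M)^2\le1 .
\end{equation}

\vspace*{4pt}\noindent{\bf Step 3. The estimate for $\omega^\flat$.} We show that if the forcing is $P_{>N}(\omega^\flat_{y'}h)$, then
\begin{equation}\label{flat}
\sup_y\|\omega^\flat_yz\|_{L^2}\lesssim\eps^{\frac12}\|z_0\|_2+\eps\|h\|_{L^2}.
\end{equation}
Let $q(r)=1-\zeta(r/N)$ and $q_\pm=q1_{\pm r>0}$. Then
\[
P_{>N}=\sum_{j,\pm}\Big(\prod_{i<j}\zeta(D_i/N)\Big)q_\pm(D_j).
\]
The products are convolutions with finite measures. So it suffices to prove \eqref{flat} with $q_+(D_j)$ in place of $P_{>N}$; the case of $q_-$ differs by a sign. Now $z$ has frequencies $\xi_j\ge N$. To justify the computation below, insert $P_{\le L}$ in the data and the forcing and let $L\to\infty$. The bounds are uniform in $L$.

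Let $f=q_+(D_j)(\omega^\flat_{y'}h)$. By \eqref{Phit},
\begin{align*}
\frac d{dt}\int\Phi|z|^2dx={}&2\int K(x_j)\im(\bar z\partial_jz)\,dx+2\int\mathcal E|z|^2dx+2\im\int\Phi\bar zf\,dx\\
&+2\iint MK\big(M(x_j-y_j)\big)\\
&\qquad\times\Big[|v(y)|^2\im(\bar z\partial_jz)(x)-|z(x)|^2\im(\bar v\partial_jv)(y)\Big]dx\,dy .
\end{align*}
Substitute $y_j=x_j-r$, and let $\hat y$ denote the other coordinates of $y$. The bracket equals $\im(\bar\Psi\partial_{x_j}\Psi)$, where $\Psi=z(x)\overline{v(x_j-r,\hat y)}$. As a function of $x_j$, $\Psi$ has frequencies at least $N-2M\ge N/2$. Hence
\[
2\int\im(\bar\Psi\partial_{x_j}\Psi)\,dx_j\ge N\int|\Psi|^2dx_j .
\]
The same argument applies to the first term, with $\Psi=k_1(x_j)z$ and $\Psi=k_2(x_j)z$. Therefore
\begin{equation}\label{mono}
\frac d{dt}\int\Phi|z|^2dx\ge N\int w|z|^2dx-2\sup_{x_j}|\mathcal E|\,\|z\|_2^2-2\Big|\int\Phi\bar zf\,dx\Big| .
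\end{equation}
This also holds for every translate of $\Phi$.

Put $Y=\sup_y\|w_y^{1/2}z\|_{L^2}$, which is finite because $w$ is bounded. Let $B$ be either $1$ or a translate of $\Phi$. Then $Bz$ has frequencies $\xi_j>0$, so $q_+(D_j)(Bz)=q(D_j)(Bz)$. Unlike $q_+(D_j)$, the operator $q(D_j)$ is convolution with a finite measure. Using \eqref{dom}, we get
\[
\int_I\Big|\int B\bar zf\,dx\Big|dt\le\|h\|_{L^2}\|\omega^\flat_{y'}q(D_j)(Bz)\|_{L^2}\lesssim M^{\frac12}Y\|h\|_{L^2}.
\]
With $B=1$ this gives $\|z\|_{L^\infty_tL^2_x}^2\lesssim\|z_0\|_2^2+M^{1/2}Y\|h\|_{L^2}$. We now integrate \eqref{mono} and use \eqref{exch}:
\[
NY^2\lesssim\|z_0\|_2^2+M^{\frac12}Y\|h\|_{L^2}.
\]
Hence $M^{1/2}Y\lesssim\eps^{1/2}\|z_0\|_2+\eps\|h\|_{L^2}$, and \eqref{flat} follows from \eqref{dom}.

\vspace*{4pt}\noindent{\bf Step 4. The remaining terms.} Let $\mathcal Df=\int_{t_0}^te^{i(t-s)\Delta}P_{>N}f(s)\,ds$. Combine the case $h=0$ of \eqref{flat}, or its dual, with the Strichartz estimate. Since $p'<2<p$, the Christ--Kiselev lemma \cite{ChK} yields
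\[
\|\mathcal D(\omega^\flat_{y'}h)\|_S\lesssim\eps^{\frac12}\|h\|_{L^2},\qquad\|\omega^\flat_y\mathcal Df\|_{L^2}\lesssim\eps^{\frac12}\|f\|_{S'} .
\]
Write $\omega_{y'}h=\omega^\flat_{y'}h_1+\omega^\sharp_{y'}h_2$ with $|h_i|\lesssim|h|$. It remains to bound the terms containing $\omega^\sharp$.

If $d\le2$, multiplication by a translate of $\omega^\sharp$ maps $S\to L^2$ and $L^2\to S'$ with norm $O(\eps)$. The last display and the Strichartz estimates then bound these terms.

If $d\ge3$, it maps $L^2_tL_x^{2d/(d-2)}\to L^2$ and $L^2\to L^2_tL_x^{2d/(d+2)}$ with norm at most $\eps$. The corresponding norms for $\omega^\flat$ are $O(1)$. The endpoint Strichartz estimates \cite{KT} then bound these terms.
\end{proof}

\begin{proposition}\label{long}
There is $\delta>0$ such that $\beta(N)\le1$ for all $N$, and $\gamma(N)\to0$ as $N\to\infty$.
\end{proposition}

\begin{proof}
We have $(i\partial_t+\Delta)u_{>N}=P_{>N}P_{>N/2}\NN$ and $u_{>N}=P_{>N}u_{>N/2}$. Apply \eqref{rep} with $L=N/2$, Lemma \ref{lin} and Minkowski's inequality. Whenever $N\ge N_0$ and $\gamma(\eps N)\le\kappa$, we obtain
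\begin{equation}\label{rec}
\beta(N)\le C_1\sup_t\|u_{>N/2}(t)\|_2+C_1\eps^{\frac12}\gamma(N),
\end{equation}
with $C_1$ independent of $\eps$ and $\delta$.

Fix $\eps$ with $C_1\eps^{1/2}\le\frac1{16}$, and take $\kappa$ and $N_0$ from Lemma \ref{lin}. By \eqref{freq} we may enlarge $N_0$ so that $(\eps N_0)^{-1/2}\le\kappa/5$, and so that the first term in \eqref{rec} is at most $\kappa/10$ for $N\ge N_0$. Finally, choose $\delta$ so small that $\beta(N)\le\kappa/5$ for $N\le N_0$.

Let $N>N_0$, and assume that $\beta(L)\le\kappa/5$ for all $L<N$. Since $\sum_{i\ge0}2^{-i/2}<4$, we have $\gamma(\eps N)\le\kappa$ and $\gamma(N)\le\kappa+\beta(N)$. So \eqref{rec} gives
\[
\beta(N)\le\frac\kappa{10}+\frac{\kappa+\beta(N)}{16},
\]
whence $\beta(N)\le\kappa/5$. By induction this bound holds for all $N$, and \eqref{rec} holds for all $N>N_0$. Letting $N\to\infty$ gives $\limsup\beta\le\frac14\limsup\beta$. Thus $\beta(N)\to0$, and so $\gamma(N)\to0$.
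\end{proof}

\subsection{Exclusion of the critical element}

\begin{proposition}\label{rigid}
The solution in Proposition \ref{crit} does not exist.
\end{proposition}

\begin{proof}
Let $\delta$ be as in Proposition \ref{long}. Put $I=[0,\delta N]$ and $v=u_{\le N}$. Then $i\partial_tv+\Delta_Vv=F(v)+e$, where
\[
e=-P_{>N}\NN+Vu_{>N}+F(u)-F(v),\qquad|e|\lesssim|P_{>N}\NN|+\omega^2|u_{>N}|+|u_{>N}|^{p-1}.
\]
By \eqref{dual} and H\"older's inequality, $\int_I\int|e||f|\lesssim\gamma(N)\|f\|_{X(I)}$. Together with \eqref{grad}, this gives
\begin{equation}\label{err}
\int_I\int|e|\big(|\nabla v|+|v|\big)\,dx\,dt\lesssim N\gamma(N)^2+N^{\frac12}\gamma(N)=o(N).
\end{equation}

Let $a(x)=R^2a_0(|x|/R)$ with $R\ge1$. Here $a_0'$ is smooth and nondecreasing, equals $r$ for $r\le1$, and is constant for $r\ge2$. Then $a$ is convex, and its Hessian is the identity on $|x|\le R$. Moreover $|\nabla a|\lesssim R$, $|\Delta a|\lesssim1$ and $|\Delta^2a|\lesssim R^{-2}$. Set
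\[
\mathcal M(t)=\int\nabla a\cdot\im(\bar v\nabla v)\,dx .
\]
For fixed $R$, \eqref{freq} shows that $\sup_t|\mathcal M(t)|=o(N)$. The virial identity reads
\begin{align*}
\mathcal M'(t)={}&\int\Big(2\re\sum_{j,k}a_{jk}\partial_j\bar v\,\partial_kv-\frac12\Delta^2a\,|v|^2-\nabla a\cdot\nabla V|v|^2+\frac{2\mu}{d+2}\Delta a\,|v|^p\Big)dx\\
&+\re\int\bar e\,(2\nabla a\cdot\nabla v+\Delta a\,v)\,dx .
\end{align*}
Since $\nabla a$ is a nonnegative multiple of $x$, hypothesis {\it(ii)} gives $-\nabla a\cdot\nabla V\ge0$.

Let $0\le\chi\le1$ be a smooth cutoff at scale $R$, equal to $1$ for $|x|\le R/2$ and to $0$ for $|x|\ge R$. Then $\int\chi^2|\nabla v|^2=\int|\nabla(\chi v)|^2+O(R^{-2})$. So the first line of the identity is at least
\[
2\|\nabla(\chi v)\|_2^2+\frac{2d\mu}{d+2}\|\chi v\|_p^p-C\int_{|x|\ge R/2}|v|^pdx-CR^{-2}.
\]
The first two terms add up to at least $c\|\chi v\|_p^p$, with $c>0$ independent of $R$ and $N$. This is clear if $\mu=1$. If $\mu=-1$, it follows from $\|\chi v\|_2^2\le m_c<\|Q\|_2^2$ and Weinstein's inequality \cite{W},
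\[
\frac d{d+2}\|f\|_p^p\le\Big(\frac{\|f\|_2}{\|Q\|_2}\Big)^{\frac4d}\|\nabla f\|_2^2 .
\]
We integrate over $I$, and use \eqref{err} and $\|u-v\|_{S(I)}\le1$. For fixed $R$, with new constants $c,C$ independent of $R$,
\begin{equation}\label{final}
c\int_I\int|u|^pdx\,dt\le C\int_I\int_{|x|\ge R/2}|u|^pdx\,dt+CR^{-2}\delta N+o(N).
\end{equation}

The closure of $\{u(t+\cdot)\}$ in $S([0,1])$ is compact and consists of solutions of mass $m_c>0$. Hence
\[
\inf_t\|u\|_{S([t,t+1])}>0,\qquad\lim_{R\to\infty}\sup_t\int_t^{t+1}\int_{|x|\ge R/2}|u|^pdx\,ds=0 .
\]
For a large fixed $R$, \eqref{final} therefore gives $\delta N\le o(N)$ as $N\to\infty$. This is impossible.
\end{proof}

Propositions \ref{crit} and \ref{rigid} show that $m_c\ge m_*$. This proves \eqref{bound}, and Lemma \ref{local} gives global existence and scattering. The proof of Theorem \ref{main} is complete. \qed

\end{document}
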